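\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\calH{\mathcal{H}}
\newcommand\calR{\mathcal{R}}
\newcommand\Sn{\mathcal{S}^{n-1}}
\newcommand\Mdf{\mathcal{M}_{\rm df}^{(m)}}
\newcommand\wto{\overset{\ast}{\rightharpoonup}}
\newcommand\eps{\varepsilon}
\newcommand\LL{\mathbin{\llcorner}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand\labelenumi{(\roman{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE A short proof of the relaxation theorem for line energies with
discrete multiplicity\\[5mm]}
{Claude. Autonomous unpublished manuscript}\\[5mm]
\begin{minipage}[c]{0.8\textwidth}\small
Abstract: Conti, Garroni and Massaccesi showed that an energy on closed
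$1$-currents with multiplicity in $\Z^m$ relaxes to an energy of the same
type, whose density is given by a cell formula. We give a short proof of their
theorem, for Borel integrands with no bound from above and on arbitrary open
sets. The main point is that the least energy needed to connect finitely many
points in a ball is a Lipschitz function of their positions. The upper and the
lower bound then follow from the same covering lemma. Neither polyhedral
approximation nor the decomposition of currents into loops is used.
\end{minipage}
\end{center}

\section{Introduction}
In line-tension models a system of dislocations is a rectifiable set $\gamma$,
with tangent $\tau$, which carries a Burgers vector $\theta\in\Z^m$.
Conservation of the Burgers vector means that the measure
$\theta\otimes\tau\,\calH^1\LL\gamma$ has zero divergence, and the energy is
\begin{equation}\label{eq:energy}
\int_\gamma\psi(\theta,\tau)\,d\calH^1\,.
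\end{equation}
A line may lower its energy by oscillating or by splitting into several lines,
so that \eqref{eq:energy} need not be lower semicontinuous. In the plane its
relaxation is a partition problem of the kind studied by Ambrosio and Braides
\cite{AB}. In any dimension it was determined by Conti, Garroni and Massaccesi
\cite[Theorem 3.1]{CGM}: one has to replace $\psi$ by its $\calH^1$-elliptic
envelope $\bar\psi$. The purpose of this note is to give a simpler proof of
this result.

The argument in \cite{CGM} reduces both bounds to polyhedral currents. It
needs an extension lemma, a strong density theorem based on the deformation
theorem, and the convexity and subadditivity of $\bar\psi$. The lower bound
needs in addition the decomposition of closed currents into loops and a
comparison of several cell problems. The closest later work is the
homogenization theorem of Garroni and Vermicelli \cite{GV}, which assumes
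$\psi(b,t)\le c_1|b|$. There the lower bound is obtained by the blow-up method
of Fonseca and M\"uller \cite{FM}, and boundary values are adjusted by slicing
and by filling the slice with a current which realizes its flat norm
\cite[Lemma 3.7]{GV}. The upper bound still goes through extension and
polyhedral density. For related relaxation results, with subadditive integrands
independent of the orientation, see \cite{CDMS,MMST}.

We work instead with the least energy $I(\mu,B)$ among the currents in a ball
$B$ which have the same boundary as $\mu\LL B$. Recovering a relaxed energy
from such Dirichlet problems on small balls is the idea of the global method of
Bouchitt\'e, Fonseca and Mascarenhas \cite{BFM}; we borrow this idea, but none
of their results. Cutting along a good slice and repairing the boundary is
classical as well, and is what is done in \cite{GV}. The simplification comes
from combining the two. A generic slice is a finite set of points with lattice
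multiplicities, and these points can be moved at a cost proportional to the
displacement, much as for the minimal connections of \cite{BCL}. To achieve
this for an integrand which is neither locally bounded nor subadditive, we move
them along staircases with generic directions. This is the only construction we
need. It gives the continuity of $\bar\psi$ and the stability of $I$ under weak
convergence, and lets us treat a general current directly.

Section \ref{sec:prelim} fixes the notation and states the textbook facts that
we use. The theorem is stated and proved in Section \ref{sec:relax}.

\section{Preliminaries on $\Z^m$-valued $1$-currents}\label{sec:prelim}
\subsection{Definitions and notation}
Balls are open, $B_r=B_r(0)$, and vectors and matrices carry the Euclidean
norm. For an open set $\Omega\subset\R^n$ let $\calR(\Omega)$ be the set of
measures
\[
\mu=\theta\otimes\tau\,\calH^1\LL\gamma\,,
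\]
where $\gamma\subset\Omega$ is a $1$-rectifiable Borel set,
$\tau:\gamma\to\Sn$ is a Borel field of tangent vectors and
$\theta\in L^1(\gamma,\calH^1;\Z^m)$. We always take $\theta\ne0$ on $\gamma$.
Then $|\theta|\ge1$, and $\calH^1(\gamma)\le|\mu|(\Omega)<\infty$. We regard
$\mu$ as a measure on all of $\R^n$, and define its boundary by
\[
\langle\partial\mu,\varphi\rangle=\int_\gamma\theta\,(D\varphi\cdot\tau)\,
d\calH^1\in\R^m\,,\qquad\varphi\in C^1_c(\R^n)\,.
\]
As in \cite{CGM}, $\Mdf(\Omega)$ consists of those $\mu\in\calR(\Omega)$ which
are divergence-free in $\Omega$, that is,
$\langle\partial\mu,\varphi\rangle=0$ for $\varphi\in C^1_c(\Omega)$. Weak
convergence $\mu_k\wto\mu$ in $\Omega$ is tested with functions in
$C_c(\Omega)$. All the sequences that matter below have bounded mass, so that
$C_0(\Omega)$ or $C^\infty_c(\Omega)$ would do equally well.

If $B$ is a ball, testing with functions which are linear near $\overline B$
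shows that
\begin{equation}\label{eq:mean}
\nu,\nu'\in\calR(B)\,,\quad\partial\nu=\partial\nu'
\qquad\Longrightarrow\qquad\nu(B)=\nu'(B)\,.
\end{equation}
For a homothety $f(y)=s(y-x)$, $s>0$, we set
$f_\sharp\mu=((\theta\otimes\tau)\circ f^{-1})\,\calH^1\LL f(\gamma)$, so that
$\langle\partial f_\sharp\mu,\varphi\rangle=
\langle\partial\mu,\varphi\circ f\rangle$. The straight line with multiplicity
$b\in\Z^m$ and direction $t\in\Sn$ is denoted by
$\ell_{b,t}=b\otimes t\,\calH^1\LL\R t$.

We use the following facts, see \cite[Chapters 1 and 2]{AFP} and, for the last
one, also \cite[Theorem 2.8]{Mat}. In the first two, $\gamma$ is
$1$-rectifiable with finite length and tangent $\tau$, and
$g\in L^1(\gamma,\calH^1)$.
\begin{itemize}
\item[(F1)] {\em Blow-up.} For $\calH^1$-a.e.\ $x\in\gamma$ and every
$\varphi\in C_c(\R^n)$ one has, as $r\to0$,
\begin{gather*}
\frac1{2r}\int_{\gamma\cap B_r(x)}g\,d\calH^1\to g(x)\,,\\
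\frac1r\int_\gamma\varphi\Big(\frac{y-x}r\Big)g(y)\,d\calH^1(y)\to
g(x)\int_{\R\tau(x)}\varphi\,d\calH^1\,.
\end{gather*}
\item[(F2)] {\em Area formula.} If $u:\R^n\to\R$ is Lipschitz, with tangential
derivative $D_\tau u$, then
$\int_\gamma g\,|D_\tau u|\,d\calH^1=
\int_\R\sum_{y\in\gamma\cap u^{-1}(r)}g(y)\,dr$.
\item[(F3)] {\em Weak limits.} Let $\mu_k\wto\mu$ and $|\mu_k|\wto\sigma$ in
$\Omega$, and let $B\subset\subset\Omega$ be a ball. Then
$\sigma(\Omega)\le\liminf_k|\mu_k|(\Omega)$ and
$\limsup_k|\mu_k|(\overline B)\le\sigma(\overline B)$. If
$\sigma(\partial B)=0$, then $\int_B\varphi\,d\mu_k\to\int_B\varphi\,d\mu$ for
all continuous $\varphi$.
\item[(F4)] {\em Vitali--Besicovitch covering theorem.} Let $\sigma$ be a Radon
measure on $\R^n$ and $A\subset\R^n$. If a family of closed balls contains
arbitrarily small balls centered at each point of $A$, then a countable
disjoint subfamily covers $\sigma$-almost all of $A$.
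\end{itemize}

\subsection{Slicing}
The next lemma is standard (see \cite[\S28]{Sim}). In dimension one it follows
quickly from the area formula.

\begin{lemma}[Slicing]\label{lem:slice}
Let $\mu\in\Mdf(\Omega)$, $x\in\Omega$, $R=\dist(x,\partial\Omega)$, and set
$M(\mu,r)=\sum_{y\in\gamma\cap\partial B_r(x)}|\theta(y)|$. Then
$\int_0^RM(\mu,r)\,dr\le|\mu|(\Omega)$, and for a.e.\ $r\in(0,R)$
\begin{equation}\label{eq:slice}
\partial(\mu\LL B_r(x))=\sum_{y\in\gamma\cap\partial B_r(x)}
\sgn\big(\tau(y)\cdot(y-x)\big)\,\theta(y)\,\delta_y\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $u(y)=|y-x|$. The integral bound is (F2) with $g=|\theta|$. Denote the
right-hand side of \eqref{eq:slice} by $S_r$. Given $\eta\in C_c((0,R))$ and
$\varphi\in C^1_c(\R^n)$, let $h(s)=\int_s^R\eta$. Since
$h(u)\varphi\in C^1_c(\Omega)$,
\[
\int_\gamma h(u)\,\theta\,(D\varphi\cdot\tau)\,d\calH^1=
\int_\gamma\eta(u)\,\varphi\,\theta\,D_\tau u\,d\calH^1\,.
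\]
By Fubini's theorem on the left and (F2) on the right, this reads
\[
\int_0^R\eta(r)\langle\partial(\mu\LL B_r(x)),\varphi\rangle\,dr=
\int_0^R\eta(r)\langle S_r,\varphi\rangle\,dr\,.
\]
As $\eta$ is arbitrary, the two pairings agree for a.e.\ $r$. It remains to let
$\varphi$ vary in a countable set which is dense in the $C^1$ norm.
\end{proof}

\section{Relaxation}\label{sec:relax}
\subsection{Main result}
Let $\psi:\Z^m\times\Sn\to[0,\infty)$ be a Borel function. For
$\mu\in\calR(\R^n)$ and a Borel set $A$ we write
\[
E(\mu,A)=\int_{\gamma\cap A}\psi(\theta,\tau)\,d\calH^1\,.
\]
For this to depend only on $\mu$, and not on the orientation of $\gamma$, one
needs $\psi(b,t)=\psi(-b,-t)$. This convention is implicit in \cite{CGM}, and
we adopt it throughout. The $\calH^1$-elliptic envelope of $\psi$ is
\begin{equation}\label{eq:cell}
\begin{split}
\bar\psi(b,t)=\inf\big\{E(\mu,B_{1/2}):\ &\mu\in\Mdf(B_{1/2})\,,\\
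&\supp(\mu-\ell_{b,t}\LL B_{1/2})\subset B_{1/2}\big\}\,,
\end{split}
\end{equation}
the support being taken in $\R^n$. We define $\bar E(\mu,A)$ like $E(\mu,A)$,
with $\bar\psi$ in place of $\psi$; that $\bar\psi$ is Borel will be seen in
Lemma \ref{lem:cell}. Finally, we set $E(\mu)=E(\mu,\Omega)$ and
$\bar E(\mu)=\bar E(\mu,\Omega)$ for $\mu\in\Mdf(\Omega)$, and
$E(\mu)=\bar E(\mu)=+\infty$ for all other $\R^{m\times n}$-valued measures on
$\Omega$.

\begin{theorem}[Relaxation]\label{thm:main}
Let $\Omega\subset\R^n$ be open. Suppose that $\psi(0,\cdot)=0$ and that
$\psi(b,t)\ge c_0|b|$ for some $c_0>0$. Then, for every $\mu$,
\begin{equation}\label{eq:main}
\bar E(\mu)=\inf\Big\{\liminf_{k\to\infty}E(\mu_k):\
\mu_k\in\Mdf(\Omega)\,,\ \mu_k\wto\mu\Big\}\,,
\end{equation}
and $\bar E$ is lower semicontinuous under weak convergence.
\end{theorem}

This is \cite[Theorem 3.1]{CGM}, where $\Omega$ is taken to be bounded and
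Lipschitz.

We first dispose of two side cases. By the Federer--Fleming closure theorem
\cite[Theorem 27.3]{Sim}, a weak limit of integer rectifiable currents with
bounded mass and no boundary in $\Omega$ is integer rectifiable. Apply this to
each row, and recall that the tangent lines of two rectifiable sets agree
$\calH^1$-a.e.\ on their intersection. It follows that weak limits of sequences
with bounded energy lie in $\Mdf(\Omega)$, so that both sides of
\eqref{eq:main} are infinite if $\mu\notin\Mdf(\Omega)$. The closure theorem is
quoted for the same purpose in \cite{CGM}, and we make no other use of it.

If $n=1$, an element of $\Mdf(\Omega)$ is a constant $\Z^m$-multiple of
Lebesgue measure on each component of $\Omega$. Hence $\bar\psi=\psi$, a weakly
convergent sequence is eventually constant on each component, and the theorem
follows from Fatou's lemma. From now on $n\ge2$.

The proof is based on the following Dirichlet problem. For a ball $B$ and an
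$\R^m$-valued distribution $S$ let
\[
\Phi(S,B)=\inf\{E(\nu,B):\ \nu\in\calR(B)\,,\ \partial\nu=S\}\in[0,\infty]\,,
\]
and set
\[
I(\mu,B)=\Phi\big(\partial(\mu\LL B),B\big)\,.
\]
Directly from the definition, for $f(y)=s(y-x)$,
\begin{equation}\label{eq:basic}
I(\mu,B)\le E(\mu,B)\,,\qquad I(f_\sharp\mu,f(B))=s\,I(\mu,B)\,.
\end{equation}
In Lemma \ref{lem:connect} we show that $\Phi$ is Lipschitz in the positions of
the boundary points. This identifies $I$ on straight lines (Lemma
\ref{lem:cell}) and makes it stable under weak convergence (Lemma
\ref{lem:stable}). By blow-up, $\bar E(\mu)$ is then close to a sum of terms
$I(\mu,B)$ over small disjoint balls (Lemma \ref{lem:cover}), and both bounds
can be read off from this sum.

\subsection{The Dirichlet problem on balls}
\begin{lemma}[Moving the boundary]\label{lem:connect}
There is a constant $C$, depending only on $\psi$, such that for every ball $B$
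and all $b_i\in\Z^m$ and $x_i,y_i\in\overline B$, $i=1,\dots,N$,
\begin{equation}\label{eq:lip}
\Phi\Big(\sum_ib_i\delta_{y_i},B\Big)\le
\Phi\Big(\sum_ib_i\delta_{x_i},B\Big)+C\sum_i|b_i|\,|y_i-x_i|\,.
\end{equation}
\end{lemma}
\begin{proof}
Given $\nu\in\calR(B)$, distinct points $x,y\in\overline B$ and $a\in\Z^m$ with
$|a|=1$, we construct $\nu'\in\calR(B)$ such that
\begin{equation}\label{eq:onestep}
\partial\nu'=\partial\nu+a(\delta_y-\delta_x)\,,\qquad
E(\nu',B)\le E(\nu,B)+C'|y-x|\,,
\end{equation}
where $C'$ depends only on $\psi$. Each $b_i$ is a sum of at most
$\sqrt m\,|b_i|$ such vectors $a$, so that \eqref{eq:lip} follows by iteration.

{\em Step 1: Choice of directions.} Let $\kappa=2\sqrt n$ and
$U_j=\{t\in\Sn:|t-e_j|\le1/\kappa\}$. For any $t_j\in U_j$, $j=1,\dots,n$, and
$s\in\R^n$,
\begin{equation}\label{eq:basis}
\Big|\sum_js_jt_j\Big|\ge|s|-\frac1\kappa\sum_j|s_j|\ge
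\frac1\kappa\sum_j|s_j|\,.
\end{equation}
In particular the $t_j$ form a basis. Each $U_j$ is uncountable and $\psi$ is
finite. Hence there is $K\in\N$, depending only on $\psi$, such that the $n$
sets
\[
U_j^K=\{t\in U_j:\ \psi(b,\pm t)\le K\text{ for all }b\in\Z^m
\text{ with }|b|=1\}
\]
are uncountable. The measure $|\nu|$ is finite and has no atoms, and two
distinct lines share at most one point. Therefore only countably many lines
have positive $|\nu|$-measure. We choose $t_j\in U_j^K$ parallel to none of
them.

{\em Step 2: The staircase.} Write $y-x=\sum_js_jt_j$, and let $\Gamma_0$ be
the polygonal path with consecutive steps $s_1t_1,\dots,s_nt_n$. By
\eqref{eq:basis} its length is $L\le\kappa|y-x|$. The open segment from $x$ to
$y$ lies in $B$. We divide it into consecutive intervals $[z_i,z_{i+1}]$,
$i\in\Z$, so short that $\kappa|z_{i+1}-z_i|<\dist(z_i,\partial B)$, and join
$z_i$ to $z_{i+1}$ by a translated and rescaled copy of $\Gamma_0$. This gives
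a path $\Gamma$ of length $L$ from $x$ to $y$, which lies in $B$ except
possibly for its endpoints. It is simple, since its coordinates in the basis
$(t_j)$ are monotone. Let $\tau_\Gamma$ be its tangent and
\[
\nu'=\nu+a\otimes\tau_\Gamma\,\calH^1\LL\Gamma\,.
\]
Then $\nu'\in\calR(B)$ has the required boundary. Up to its endpoints, $\Gamma$
is a countable union of segments parallel to the $t_j$, whence
$|\nu|(\Gamma)=0$. The two summands are thus mutually singular, and
$E(\nu',B)\le E(\nu,B)+KL$. This is \eqref{eq:onestep} with $C'=K\kappa$.
\end{proof}

\begin{lemma}[Cell problem]\label{lem:cell}
For all $b\in\Z^m$, $t,t'\in\Sn$ and $r>0$:
\begin{enumerate}
\item $I(\ell_{b,t},B_r)=2r\,\bar\psi(b,t)$;
\item $c_0|b|\le\bar\psi(b,t)\le C|b|$ and
$|\bar\psi(b,t)-\bar\psi(b,t')|\le C|b|\,|t-t'|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): By \eqref{eq:basic} we may take $r=1/2$. Write $B=B_{1/2}$ and
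$\ell=\ell_{b,t}$. If $\mu$ is admissible in \eqref{eq:cell}, then
$\mu-\ell\LL B$ is divergence-free in $B$ and compactly supported there, so its
boundary vanishes. Thus $I(\ell,B)\le\bar\psi(b,t)$. Conversely, let
$\nu\in\calR(B)$ satisfy $\partial\nu=\partial(\ell\LL B)$, and let $f(y)=sy$
with $0<s<1$. Then $f_\sharp\nu+\ell\LL(B\setminus f(B))$ is admissible in
\eqref{eq:cell} and has energy $sE(\nu,B)+(1-s)\psi(b,t)$. Letting $s\to1$
gives $\bar\psi(b,t)\le E(\nu,B)$.

(ii): For $\nu$ as above, \eqref{eq:mean} gives
$E(\nu,B)\ge c_0|\nu(B)|=c_0|b|$. By (i),
$\bar\psi(b,t)=\Phi(b\delta_{t/2}-b\delta_{-t/2},B)$. The other two estimates
follow from \eqref{eq:lip}, by moving the points $\pm t/2$ to the origin or to
$\pm t'/2$, respectively.
\end{proof}

\begin{lemma}[Stability]\label{lem:stable}
Let $\mu_k,\mu\in\Mdf(\Omega)$, with $\mu_k\wto\mu$ and
$\sup_k|\mu_k|(\Omega)<\infty$, and let $x\in\Omega$. For a.e.\
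$r\in(0,\dist(x,\partial\Omega))$ there is a subsequence, depending on $x$ and
$r$, along which $I(\mu_k,B_r(x))\to I(\mu,B_r(x))$.
\end{lemma}
\begin{proof}
We may assume that $|\mu_k|\wto\sigma$. By Lemma \ref{lem:slice} and Fatou's
lemma, for a.e.\ $r$ formula \eqref{eq:slice} holds for every $\mu_k$,
$\liminf_kM(\mu_k,r)<\infty$, and $\sigma(\partial B_r(x))=0$. Fix such an $r$
and let $B=B_r(x)$. Along a subsequence, $\partial(\mu_k\LL B)$ consists of a
bounded number of Dirac masses with bounded weights in $\Z^m$. Along a further
subsequence,
\[
\partial(\mu_k\LL B)=\sum_{i=1}^Nb_i\delta_{y_i^k}\,,\qquad
y_i^k\to y_i\in\partial B\,,
\]
where $N$ and the $b_i$ do not depend on $k$. By (F3),
$\langle\partial(\mu_k\LL B),\varphi\rangle\to
\langle\partial(\mu\LL B),\varphi\rangle$ for all $\varphi\in C^1_c(\R^n)$.
Hence $\partial(\mu\LL B)=\sum_ib_i\delta_{y_i}$, and we conclude by applying
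\eqref{eq:lip} in both directions.
\end{proof}

\begin{lemma}[Covering]\label{lem:cover}
Let $\mu\in\Mdf(\Omega)$ and $\eps>0$. For each $x\in\Omega$ let
$N_x\subset(0,\infty)$ be a Lebesgue null set. Then there are countably many
balls $B^i=B_{r_i}(x_i)$, with $r_i\in(0,\eps)\setminus N_{x_i}$, whose
closures are disjoint and contained in $\Omega$, such that
$|\mu|(\Omega\setminus\bigcup_iB^i)=0$ and
\begin{equation}\label{eq:cover}
\Big|\sum_iI(\mu,B^i)-\bar E(\mu)\Big|\le\eps\,|\mu|(\Omega)\,.
\end{equation}
\end{lemma}
\begin{proof}
We add to $N_x$ the countably many $r$ with $|\mu|(\partial B_r(x))>0$. By
Lemma \ref{lem:cell}(ii), $\bar\psi(\theta,\tau)$ is integrable on $\gamma$.
Let $x\in\gamma$ be a point at which (F1) holds for $\bar\psi(\theta,\tau)$,
for $|\theta|$ and for the entries of $\theta\otimes\tau$. Set $b=\theta(x)$
and $t=\tau(x)$.

Let $f_k(y)=k(y-x)$ and $\mu_k=((f_k)_\sharp\mu)\LL B_1$. For large $k$ these
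measures belong to $\Mdf(B_1)$. By (F1) they have bounded mass and converge
weakly to $\ell_{b,t}\LL B_1$. By Lemma \ref{lem:stable} and Lemma
\ref{lem:cell}(i) there is $\rho\in(0,1)$, outside the null set
$\bigcup_kkN_x$, such that $I(\mu_k,B_\rho)\to2\rho\,\bar\psi(b,t)$ along a
subsequence. The corresponding radii $r=\rho/k$ avoid $N_x$. For these radii,
\eqref{eq:basic} and (F1) give
\[
\frac{I(\mu,B_r(x))}{2r}\to\bar\psi(b,t)\,,\quad
\frac{\bar E(\mu,B_r(x))}{2r}\to\bar\psi(b,t)\,,\quad
\frac{|\mu|(B_r(x))}{2r}\to|b|\ge1\,.
\]
Thus for $|\mu|$-a.e.\ $x$ there are arbitrarily small $r\notin N_x$ with
\[
\big|I(\mu,B_r(x))-\bar E(\mu,B_r(x))\big|\le\eps\,|\mu|(B_r(x))\,.
\]
We apply (F4) to the closures of those balls which also satisfy
$r<\min\{\eps,\dist(x,\partial\Omega)\}$, and sum the inequalities.
\end{proof}

\subsection{Proof of the upper bound}
\begin{proof}[Proof of the inequality $\ge$ in \eqref{eq:main}]
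Let $\mu\in\Mdf(\Omega)$ and $\eps>0$. Let $B^1,B^2,\dots$ be the balls of
Lemma \ref{lem:cover}, with $N_x=\emptyset$. Choose $\nu_i\in\calR(B^i)$ with
\[
\partial\nu_i=\partial(\mu\LL B^i)\,,\qquad
E(\nu_i,B^i)\le I(\mu,B^i)+2^{-i}\eps\,,
\]
and set $\mu^\eps=\sum_i\nu_i$. The balls are disjoint, so \eqref{eq:cover}
gives
\begin{equation}\label{eq:upper}
c_0|\mu^\eps|(\Omega)\le E(\mu^\eps,\Omega)\le
\bar E(\mu)+\eps\big(1+|\mu|(\Omega)\big)<\infty\,.
\end{equation}
The series therefore converges in total variation, and
$\partial\mu^\eps=\sum_i\partial(\mu\LL B^i)=\partial\mu$. Hence
$\mu^\eps\in\Mdf(\Omega)$. By \eqref{eq:mean} we have $\nu_i(B^i)=\mu(B^i)$.
Consequently, if $\varphi\in C_c(\Omega)$ has modulus of continuity $\omega$,
\begin{equation}\label{eq:close}
\begin{split}
\Big|\int_\Omega\varphi\,d(\mu^\eps-\mu)\Big|
&=\Big|\sum_i\int_{B^i}(\varphi-\varphi(x_i))\,d(\nu_i-\mu)\Big|\\
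&\le\omega(\eps)\big(|\mu^\eps|(\Omega)+|\mu|(\Omega)\big)\,.
\end{split}
\end{equation}
Thus $\mu^\eps\wto\mu$ and $\limsup E(\mu^\eps)\le\bar E(\mu)$ as $\eps\to0$.
\end{proof}

\subsection{Proof of the lower bound}
\begin{proof}[Proof of the inequality $\le$ in \eqref{eq:main}]
Let $\mu_k,\mu\in\Mdf(\Omega)$ with $\mu_k\wto\mu$. We may assume that the
energies $E(\mu_k)$ are bounded and convergent, and that the positive measures
$E(\mu_k,\cdot)$ converge weakly in $\Omega$ to a measure $\lambda$. In
particular $\sup_k|\mu_k|(\Omega)<\infty$. Let $x\in\Omega$. By Lemma
\ref{lem:stable}, \eqref{eq:basic} and (F3), for all
$r<\dist(x,\partial\Omega)$ outside a null set $N_x$ the ball $B=B_r(x)$
satisfies
\[
I(\mu,B)\le\limsup_{k\to\infty}I(\mu_k,B)\le\limsup_{k\to\infty}E(\mu_k,B)
\le\lambda(\overline B)\,.
\]
Lemma \ref{lem:cover}, applied with these sets $N_x$, yields
\[
\bar E(\mu)-\eps|\mu|(\Omega)\le\sum_iI(\mu,B^i)\le
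\sum_i\lambda\big(\overline{B^i}\big)\le\lambda(\Omega)\le
\lim_{k\to\infty}E(\mu_k)\,.
\]
Letting $\eps\to0$ completes the proof of \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of the lower semicontinuity of $\bar E$]
Let $\mu_k\wto\mu$; we may assume that $\sup_k\bar E(\mu_k)<\infty$. Then
$\mu_k\in\Mdf(\Omega)$, and the masses are bounded by Lemma
\ref{lem:cell}(ii). Let $\tilde\mu_k$ be the measure constructed from $\mu_k$
in the proof of the upper bound, with $\eps=1/k$. By \eqref{eq:upper} and
\eqref{eq:close}, $E(\tilde\mu_k)\le\bar E(\mu_k)+o(1)$ and
$\tilde\mu_k\wto\mu$. Therefore \eqref{eq:main} gives
$\bar E(\mu)\le\liminf_k\bar E(\mu_k)$.
\end{proof}

\end{document}
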